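\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CV}{CV}

\begin{document}

\title[Smoothness of distributions of Gaussian polynomials]
{Distributions of Gaussian polynomials are smooth outside finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the distribution density of a nonconstant polynomial in infinitely many
Gaussian variables is infinitely differentiable outside a finite set.
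For degree $d$, outside $N(d,s)$ points its first $s$ derivatives
satisfy dimension-free bounds. For polynomial mappings the same is true outside an algebraic
hypersurface. The main tool is a Carbery--Wright inequality in higher codimension.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of distributions of polynomials in Gaussian random variables is a basic
question of the Malliavin calculus and of the theory of limit theorems (see the survey \cite{B16}).
Bogachev, Kosov and Zelenov \cite{BKZ} proved that the distribution $\mu_f$ of a nonconstant
polynomial $f$ of degree $d$ has a density $\varrho_f$ of the Nikolskii--Besov class $B^{1/d}_1$,
however large the number of variables. This is expressed by the nonlinear integration by parts inequality
$$
\int \varphi'\,d\mu_f\le C\|\varphi\|_\infty^{1/d}\|\varphi'\|_\infty^{1-1/d},
$$
which motivated the description of Nikolskii--Besov classes given by Bogachev, Kosov and
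Popova \cite{BKP}. Kosov \cite{Kos} extended this result to logarithmically concave measures.
For nondegenerate mappings to $\R^k$, Kosov and Zhukova \cite{KZ} have recently obtained
the order $1/(k(d-1)+1)$.

The order $1/d$ is attained by $x^d$. However, the density of this polynomial is bad at only one point,
and the cited results do not say whether this is the general picture. For a polynomial in $n$ variables
the singularities of the density lie over the critical values, of which there can be $(d-1)^n$.
One could therefore expect that in infinite dimensions they accumulate or become dense.
Higher smoothness independent of the dimension is known under additional assumptions.
Notably, Herry, Malicet and Poly \cite{HMP} established it for elements of a Wiener chaos
whose distributions are close to a Gaussian one.

In this paper we show that the singularities never accumulate. No nondegeneracy assumption is needed.

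Our first main result (Theorem \ref{Tinf}) states that for every nonconstant measurable polynomial $f$
on a Gaussian space \emph{the density $\varrho_f$ is infinitely differentiable outside a finite set}.

Our second main result (Theorem \ref{Tden1}) is uniform in $f$. For all $d$ and $s$ there are
numbers $N(d,s)$ and $C(d,s)$ such that to every polynomial $f$ of degree at most $d$ with unit variance
there corresponds a set $\Sigma$ of at most $N(d,s)$ points with
$$
|\varrho_f^{(j)}(t)|\le C(d,s)\min\{1,\dist(t,\Sigma)\}^{-4j-4},\quad t\notin\Sigma,\ j\le s .
$$
It is derived from the following inequality (Theorem \ref{Tnd1}): for every $p<\infty$ there is a
set $\Sigma$ of at most $N(d,p)$ points such that
\begin{equation}\label{main}
\biggl\|\frac{\dist(f,\Sigma)}{|\nabla f|}\biggr\|_p\le C(d,p).
\end{equation}
Both main results hold for mappings to $\R^k$, with an algebraic hypersurface in place of the finite set
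(Theorems \ref{Tdenk} and \ref{Tinf}).

As an application we strengthen the theorem of Nourdin and Poly \cite{NP}, according to which
polynomials of bounded degree converging in distribution to a nonconstant limit converge in variation.
We show that, along a subsequence and outside a finite set, their densities converge together with
any prescribed number of derivatives, whatever the limit (Corollary~\ref{Cconv}). There is also an almost Lipschitz
estimate through the Kantorovich distance (Corollary~\ref{Crate}).

The proofs rest on a small ball estimate of independent interest. The Carbery--Wright inequality
\cite{CW} bounds the probability that a polynomial mapping $u$ of degree $d$ is less than $\eps$ times its
typical size by $C\eps^{1/d}$. In Section \ref{s3} we obtain the bound $C\eps^{m/d}$ when the typical size
at a random point is replaced by the typical weighted minimum on a random complex quadric of dimension $m$.
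Informally, this minimum measures how far $u$ is from vanishing in codimension $m$.
The exponent is optimal up to $1/d$.

Section \ref{s2} contains the finite-dimensional part of this estimate. In Section \ref{s4} we combine it
with quantitative Sard theorems to prove (\ref{main}) and its multidimensional version. Densities are
studied in Sections \ref{s5} and \ref{s6}.

The closest earlier work, besides \cite{HMP}, is that of Kane and Kusuoka.
Kane \cite{Kane} used rotations of independent Gaussian vectors to prove a strong anticoncentration
inequality, which gives (\ref{main}) for $p<1$ and $\Sigma=\{0\}$. We use such rotations too. He also
approximated arbitrary polynomials by functions of a few well distributed ones.
Kusuoka \cite{Kus} proved that a polynomial mapping whose distribution is not absolutely continuous takes values in
an algebraic hypersurface; Theorem \ref{Tndk} is a quantitative extension of this fact.
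Other borrowed ideas are indicated where they are used. We do not compute the constants and do not claim that
the exponent $4j+4$ is optimal.

We now fix the notation. Let $\gamma$ be the standard Gaussian measure on $\R^\infty$;
the case of any Radon Gaussian measure reduces to this one (see \cite{GM}).
For a separable Hilbert space $E$, let $\cP_d(E)$ be the closure in $L^2(\gamma,E)$ of the
polynomials of degree at most $d$ in finitely many variables. Its elements are called
measurable polynomials. For $f\in\cP_d(\R^k)$ we set $\mu_f=\gamma\circ f^{-1}$ and
$\Delta_f=\det(\langle\nabla f_i,\nabla f_j\rangle)_{i,j\le k}$, where gradients are taken along $l^2$.

The letters $c,C,D,N$ denote positive numbers that depend only on the numerical parameters
$d,k,m,p,s,\ldots$ of the statement, and the word ``bounded'' is used in this sense.
Except in Section \ref{s6}, they never depend on the polynomials.
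Recall that on $\cP_d(E)$ the norms $\|\cdot\|_p$ with $p<\infty$ are equivalent and that multiplication,
$\nabla$ and the Gaussian divergence $\mathrm{div}_\gamma$ are bounded operations on measurable
polynomials of bounded degree (see \cite{GM}). By \cite{CW}, for nonzero $u\in\cP_d(E)$ one has
\begin{equation}\label{cw}
\gamma(|u|\le\eps\|u\|_2)\le C\eps^{1/d}.
\end{equation}

We use the following standard facts (see \cite{BCR}, \cite{Ful}, and \cite{YC}).
A set has bounded complexity if it is defined by boundedly many polynomials of bounded degree
in boundedly many variables. Polynomial images of complex constructible sets, and of real semialgebraic
sets, of bounded complexity are of the same kind. Semialgebraic choice and the partition of the domain of a
semialgebraic function on the line into intervals of smoothness and monotonicity also preserve bounded complexity.
The closure of a constructible set is algebraic.
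An $l$-dimensional semialgebraic set of bounded complexity has $l$-dimensional volume at most $CR^l$ in a
ball of radius $R$. If its codimension is positive, then its $\eta$-neighborhood
has volume at most $C\eta$ in a unit ball.

\section{Sublevel sets of polynomial mappings on spheres}\label{s2}

For $z,w\in\CC^{m+1}$ let $z\cdot w=\sum_{i=0}^m z_iw_i$ and let $|z|$ be the Hermitian norm. For $m\ge1$ the quadric
$$
Q_m=\{z\in\CC^{m+1}\colon z\cdot z=1\}
$$
is smooth and irreducible, and $|z|\ge1$ on it. Its real points form the sphere $S^m$, which we equip with the uniform
probability measure $\sigma$. In this section $E$ is a complex Hilbert space, and polynomials on complex
spaces are holomorphic unless otherwise stated.

\begin{lemma}\label{Lproj}
Let $U\colon Q_m\to E$ be a polynomial mapping of degree at most $d$.

{\rm(i)} If $|U|\ge1$ on $Q_m$, then there is a polynomial $G$ of degree at most $D$ in boundedly many
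orthonormal coordinates on $E$, with bounded coefficients, such that $G(0)=1$ and $G(U)=0$ on $Q_m$.

{\rm(ii)} For every $R>1$ there is a linear contraction $A\colon E\to\CC^m$ such that
$|AU(z)|\ge c|U(z)|$ for all $z\in Q_m$ with $|z|=R$, where $c=c(d,m)$.
\end{lemma}
\begin{proof}
We can assume that $E=\CC^M$ with bounded $M$. Let $P(w,\bar w)$ be a nonzero polynomial of bounded degree,
homogeneous in $w$ and in $\bar w$, and let $\max_{|w|=1}|P|=1$ be attained at $e$.
Then $P$ is $C$-Lipschitz on the unit ball and $|P|=1$ on the unit circle of $\CC e$.
Hence the orthogonal projection $\pi$ onto $e^\perp$ satisfies $|\pi w|\ge c|w|$ whenever $P(w,\bar w)=0$.
Thus, as long as the relevant values of $U$ satisfy such a relation, we can lower $M$ by one at the cost of a bounded factor.

(i) The closure $Z$ of $U(Q_m)$ is an irreducible variety of bounded degree and $0\notin Z$.
If $\dim Z\le M-2$, then the cone over $Z$ lies in the zero set of a nonzero homogeneous polynomial of bounded degree,
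and we project. After boundedly many steps $Z$ becomes a hypersurface $\{G=0\}$ of bounded degree that misses
the ball of radius $c$ about the origin. Let $G(0)=1$. On every complex line through the origin
$G=\prod_i(1-\zeta/\zeta_i)$ with $|\zeta_i|\ge c$. Hence $|G|\le C$ on the unit ball.

(ii) The set $\{z\in Q_m\colon |z|=R\}$ is a real linear image of the variety of orthonormal $2$-frames in
$\R^{m+1}$, which has dimension $2m-1$. So polynomials in $z,\bar z$ of degree at most $2dD$ span on it a space of
dimension at most $C(m)(dD)^{2m-1}$. If $M\ge m+1$, then the polynomials $P(w,\bar w)$ of bidegree $(D,D)$ form a space of
dimension at least $(D^m/m!)^2$. For a bounded $D$ this gives a relation, and we project until $M\le m$.
\end{proof}

For a compact set $K\subset\R^m$ let $|K|$ be its volume. Let $V_n(K)$ be the maximum of the absolute
value of the Vandermonde determinant $\det(x_l^\alpha)$, where $|\alpha|\le n$ and the $\binom{m+n}{m}$
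points $x_l$ range over $K$. Set $\ell_m(n)=\sum_{|\alpha|\le n}\alpha_1=\binom{m+n}{m+1}$.

\begin{lemma}\label{Lvand}
There is an absolute constant $c_0>0$ such that $V_n(K)\ge(c_0^m|K|)^{\ell_m(n)}$.
\end{lemma}
\begin{proof}
Let $|K|>0$, let $K_t$ be the section of $K$ on which the first coordinate equals $t$, and let $q(t)=|K_t|/|K|$.
If $m=1$, then for nonempty sections we set $|K_t|=V_n(K_t)=1$.
Let $t_0,\ldots,t_n$ be independent random variables with density $q$.
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL} states that
$$
\E\ln|t_0-t_1|+\int q\ln q\,dt\ge\ln c_0 .
$$
Write $x=(t,x')$ and pass, by a unitriangular transformation, to the basis
$(x')^{\alpha'}\prod_{b<a}(t-t_b)$, $a+|\alpha'|\le n$. In $K_{t_a}$ take extremal points for degree $n-a$.
The matrix becomes block triangular, so
$$
V_n(K)\ge\prod_{a=0}^n\Bigl(V_{n-a}(K_{t_a})\prod_{b<a}|t_a-t_b|^{\binom{m-1+n-a}{m-1}}\Bigr).
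$$
The total exponent of the factors $|t_a-t_b|$ is $\ell_m(n)$. For $m\ge2$ we also have $\sum_a\ell_{m-1}(n-a)=\ell_m(n)$.
Since $\E\ln|K_{t_a}|=\ln|K|+\int q\ln q\,dt$, the claim follows by induction on $m$ upon taking
the expectation of the logarithm.
\end{proof}

The next lemma is a real quantitative counterpart of the inequality of de Fernex, Ein and Musta\c{t}\u{a} \cite{FEM}
between multiplicities and log canonical thresholds. It is proved by the method of interpolation determinants.

\begin{lemma}\label{Liso}
Let $m\ge2$ and $R\in[2,3]$. Let $U\colon Q_m\to E$ be a polynomial mapping of degree at most $d$ such that $|U(z)|\ge1$
whenever $|z|=R$. Then
$$
\sigma(|U|\le\eps)\le C\eps^{(m-1)/d}\quad\forall\,\eps>0 .
$$
\end{lemma}
\begin{proof}
By Lemma \ref{Lproj}(ii) we can assume that $E=\CC^m$. Let $\eps<1$ and $\Omega=\{z\in Q_m\colon|z|<R\}$.
The set $Z$ of zeros of $U$ in $\Omega$ is a compact analytic set, hence is finite. For $z\in Z$ let $\mathcal O_z$ be the ring of
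holomorphic germs on $Q_m$ and let $I_z$ be the ideal generated by the components of $U$.
By B\'ezout's theorem $\sum_{z\in Z}\dim\mathcal O_z/I_z\le2d^m$. Since $I_z$ has $m$ generators,
\begin{equation}\label{codim}
\sum_{z\in Z}\dim\mathcal O_z/I_z^j\le2d^m\binom{j+m-1}{m}.
\end{equation}

We claim that if a polynomial $h$ belongs to $I_z^j$ for all $z\in Z$, where $j\ge1$, then
\begin{equation}\label{schwarz}
|h|\le|U|^j\sup\nolimits_\Omega|h|\quad\hbox{on }\Omega .
\end{equation}
This is clear on $Z$. Let $z^*\in\Omega\setminus Z$ and $e=U(z^*)/|U(z^*)|$. The analytic set
$\Gamma=\{z\in\Omega\setminus Z\colon U(z)\in\CC e\}$ is defined by $m-1$ equations, so it has no isolated points.
On $\Gamma$ we have $U=\lambda e$, and $h/\lambda^j$ is a bounded holomorphic function.
Take a polynomial $q$ vanishing on $Z$ with $q(z^*)=1$. The function $q(h/\lambda^j)^l$ tends to zero at $Z$,
and $|U|\ge1$ on $\partial\Omega$. By the maximum principle on $\Gamma$,
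$$
|h(z^*)/\lambda(z^*)^j|^l\le\sup\nolimits_\Omega|q|\,\sup\nolimits_\Omega|h|^l .
$$
Letting $l\to\infty$ we obtain (\ref{schwarz}).

Let $K\subset\R^m$ be the projection of $S^m\cap\{|U|\le\eps\}$ along one of the coordinate axes.
Consider the polynomials of degree at most $n$ in the remaining $m$ coordinates, with the Hermitian norm of the
coefficients. This space has dimension $M=\binom{m+n}{m}$. By (\ref{codim}) it has an orthonormal basis
$h_1,\ldots,h_M$ such that $h_l\in I_z^{j_l}$ for all $z\in Z$, where
$$
\sum_l j_l=\sum_{j\ge1}\Bigl(M-2d^m\binom{j+m-1}{m}\Bigr)_+\sim\frac{m}{2^{1/m}d}\,\ell_m(n),\quad n\to\infty.
$$
Computing the Vandermonde determinant in this basis and using (\ref{schwarz}), we find that
$$
V_n(K)\le M!\,(3^n\sqrt M)^M\eps^{\sum_l j_l}.
$$
We compare this with Lemma \ref{Lvand} and let $n\to\infty$. Since $nM\sim(m+1)\ell_m(n)$ and $m2^{-1/m}\ge m-1$,
we get $c_0^m|K|\le3^{m+1}\eps^{(m-1)/d}$. Finally, the measure of a subset of $S^m$ is at most $C$ times the sum of the
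volumes of its coordinate projections.
\end{proof}

We now replace the assumption on $\{|z|=R\}$ by an assumption on hyperplane sections.
For $g\in SO(m+2,\CC)$ let $|g|=|g^{-1}|\ge1$ be the operator norm. For a polynomial mapping $\Phi$ from this group to a Hilbert space
let $\|\Phi\|$ be its $L^2$-norm with respect to the Haar probability measure on the real group $SO(m+2)$.
The real group is Zariski dense in the complex one. By the equivalence of norms on a finite-dimensional space,
applied to each coordinate of $\Phi$, we have
\begin{equation}\label{normeq}
|\Phi(g)|\le C|g|^D\|\Phi\|\quad\hbox{if }\deg\Phi\le D .
\end{equation}

\begin{lemma}\label{Lsph}
Let $U\colon Q_{m+1}\to E$ be a polynomial mapping of degree at most $d$. Let $\Phi$ and $\Psi$ be polynomial mappings of degree at most $D$ on
$SO(m+2,\CC)$ such that
$$
|\Phi(g)|\le|\Psi(g)|\,|g|^L|z|^L|U(z)|\quad\hbox{whenever } z\in Q_{m+1},\ z\cdot ge_0=0.
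$$
Then $\sigma(|U|\le\eps)\,\|\Phi\|^{m/d}\le C(\eps\|\Psi\|)^{m/d}$ for all $\eps>0$.
\end{lemma}
\begin{proof}
We can assume that $\Phi\ne0$ and, rescaling $U$, that $\|\Phi\|=\|\Psi\|=1$.
Pairing $\Phi$ with a suitable vector and using (\ref{normeq}), we obtain a scalar polynomial $\phi$ of degree at most $D$ with $\|\phi\|=1$ and
$$
|\phi(g)|\le C|g|^{L+D}|U(z)|\quad\hbox{whenever } |z|\le3,\ z\cdot ge_0=0 .
$$
Let $R_j=2+j/(2D+1)$, $1\le j\le2D+1$. By Lemma \ref{Liso} it suffices to show that $|U|\ge c$ on one of the sets $\{|z|=R_j\}$.

If there is no such $c$, then by compactness there are polynomials $\phi_n\to\phi\ne0$, points $z_{j,n}\to z_j$ in $Q_{m+1}$ with
$|z_j|=R_j$, and numbers $\eta_n\to0$ such that $|\phi_n(g)|\le\eta_n|g|^{L+D}$ whenever $z_{j,n}\cdot ge_0=0$ for some $j$.
The points $z_j$ are pairwise nonproportional, since proportional points of the quadric differ at most by sign.
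Hence for almost every real $g$ we have $\phi(g)\ne0$, the vectors $(a_j,b_j)=(z_j\cdot ge_0,z_j\cdot ge_1)$ are pairwise
nonproportional, and $a_j^2+b_j^2\ne0$ (this polynomial in $g$ has mean $2/(m+2)$). Fix such a $g$.

Let $r_\theta$ be the rotation by the complex angle $\theta$ in the plane of $e_0,e_1$. The equations
$a_j\cos\theta+b_j\sin\theta=0$ have simple roots $\theta_j$, distinct modulo $2\pi$. These roots are limits of roots of
the equations $z_{j,n}\cdot gr_\theta e_0=0$. Therefore the nonzero trigonometric polynomial $\phi(gr_\theta)$ of degree at most $D$
has $2D+1$ zeros, which is impossible.
\end{proof}

\section{A Carbery--Wright inequality in higher codimension}\label{s3}

Let $Y_0,Y_1,\ldots$ be independent random vectors with distribution $\gamma$. For a polynomial mapping $u$ in finitely many variables set
$$
u^{[m]}(z)=u(z_0Y_0+\cdots+z_mY_m),\quad z\in Q_m,
$$
complexifying the space of values if necessary. We equip the polynomial mappings of degree at most $d$ on $Q_m$ with the norm of
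$L^2(\sigma)$. For $\theta\in S^m$ the vector $\sum_i\theta_iY_i$ has distribution $\gamma$. Hence $u\mapsto u^{[m]}$ is an isometry for
the mean square norms, and it extends to $\cP_d(E)$.

\begin{definition}
We call $u^{[m]}$ the random section of $u$. For a mapping $U$ on $Q_m$ and an integer $L\ge0$ set
$$
\omega_L(U)=\inf_{z\in Q_m}|z|^L|U(z)| .
$$
\end{definition}

The following properties are obvious in finite dimensions and are preserved in the limit.
The random section is a measurable polynomial in $(Y_0,\ldots,Y_m)$, and its distribution is invariant under real rotations of $Q_m$.
We have $u^{[m+1]}(e_0)=u(Y_0)$. The restriction of $u^{[m+1]}$ to $\{z_0=0\}$ is a copy of $u^{[m]}$ independent of $Y_0$.

\begin{theorem}\label{TCW}
Let $u\in\cP_d(E)$, $m\ge1$, and $w,\beta>0$. If $\PP(\omega_L(u^{[m]})\ge w)\ge\beta$, then
$$
\gamma(|u|\le\eps w)\le C(d,m,L,\beta)\,\eps^{m/d}\quad\forall\,\eps>0 .
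$$
\end{theorem}

The exponent cannot exceed $(m+1)/d$. Indeed, for $u(x)=(x_1^d,\ldots,x_{m+1}^d)$ we have $\omega_L(u^{[m]})>0$ almost surely, while
$\gamma(|u|\le\eps)$ is of order $\eps^{(m+1)/d}$.

We also need a version with derivatives. For a polynomial mapping $F\colon Q_m\to\CC^k$ set
$$
\nabla^QF_i(z)=\nabla F_i(z)-(z\cdot\nabla F_i(z))z,\qquad JF=\nabla^QF_1\wedge\cdots\wedge\nabla^QF_k .
$$
The mapping $JF$ does not depend on the extension of $F$ to $\CC^{m+1}$. It vanishes precisely at the critical points of $F$ on $Q_m$,
and $\deg JF\le k(d+1)$ if $\deg F\le d$.

\begin{theorem}\label{TCWJ}
Let $f\in\cP_d(\R^k)$, $F=f^{[m]}$, $w,\beta>0$, and let $a\ge0$ be a constant. If $\PP(\omega_L(F,JF,a)\ge w)\ge\beta$, then
$$
\gamma\bigl(|f|+\Delta_f^{1/2}+a\le\eps w\bigr)\le C(d,k,m,L,\beta)\,\eps^{m/(k(d+1))}\quad\forall\,\eps>0 .
$$
\end{theorem}

In both proofs $\omega_L$ is bounded from below by a ratio of polynomials.

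\begin{lemma}\label{Lelim}
Let $\mathcal V$ be the space of polynomial mappings $Q_m\to E$ of degree at most $d$. Let $U\in\cP_{d'}(\mathcal V)$ and
$\PP(\omega_L(U)\ge1)\ge\beta$. Then there are continuous holomorphic polynomial mappings $P_0,P$ of bounded degree from $\mathcal V$ to Hilbert
spaces, and a common zero set $\mathcal R\subset\mathcal V$ of countably many such mappings, for which $U\in\mathcal R$ almost surely,
$\|P_0(U)\|_2=1$, $\|P(U)\|_2\le C$, and
$$
|P_0(V)|\le C\omega_L(V)|P(V)|\quad\forall\,V\in\mathcal R .
$$
\end{lemma}
\begin{proof}
Let $D$ be the number from Lemma \ref{Lproj}(i) for degree $d+L$. Set
$$
\nu(y)=(1,y,y^{\otimes2},\ldots,y^{\otimes D}),\qquad \nu_V(z)=\nu\bigl(z^{\otimes L}\otimes V(z)\bigr).
$$
The linear span $S_V$ of $\nu_V(Q_m)$ has bounded dimension. Let $\delta(V)=\dist(\nu(0),S_V)$.
Since $\delta(V)\le1$ and $|\nu(y)-\nu(0)|\le\sqrt D|y|$ for $|y|\le1$, we have $\delta(V)\le\sqrt D\,\omega_L(V)$.
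If $\omega_L(V)\ge1$, then Lemma \ref{Lproj}(i) gives a linear functional of bounded norm that vanishes on $S_V$ and equals $1$ at $\nu(0)$.
In this case $\delta(V)\ge c$.

Let $r$ be the essential maximum of $\dim S_U$ and let $\mathcal R=\{V\colon\dim S_V\le r\}$. This set is defined by the vanishing of the
exterior products of $r+1$ vectors $\nu_V(z)$, with points $z$ from a countable dense set. Choose nonrandom points $z_1,\ldots,z_r$ such that
$$
P(V)=\nu_V(z_1)\wedge\cdots\wedge\nu_V(z_r)
$$
satisfies $\|P(U)\|_2>0$, and set $P_0(V)=\nu(0)\wedge P(V)$. Then $|P_0|=\delta|P|$ on $\mathcal R$.
In particular, $|P_0(U)|\ge c|P(U)|$ with probability at least $\beta$. By (\ref{cw}), $|P(U)|\ge c\|P(U)\|_2$ with probability at least
$1-\beta/2$. Hence $\|P(U)\|_2\le C\|P_0(U)\|_2$. It remains to multiply $P$ and $P_0$ by a common constant.
\end{proof}

\begin{proof}[Proof of Theorems \ref{TCW} and \ref{TCWJ}]
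For the first theorem let $F=u^{[m+1]}$, $\mathcal JF=F/w$, $k=0$, and $\kappa=m/d$.
For the second one let $F=f^{[m+1]}$, $\mathcal JF=(F,JF,a)/w$, and $\kappa=m/(k(d+1))$.

For $g\in SO(m+2,\CC)$ and $z\in Q_m$ set $Bz=g(0,z)$ and $U_g=\mathcal J(F\circ B)$. Since $B^TB=I$, we have
$\nabla^Q(F_i\circ B)=B^T(\nabla^QF_i)\circ B$, whence
\begin{equation}\label{restr}
|U_g(z)|\le|g|^k\,|\mathcal JF(g(0,z))| .
\end{equation}
Apply Lemma \ref{Lelim} to $U_I$. For real $g$ the mapping $U_g$ has the same distribution as $U_I$. So almost surely $U_g\in\mathcal R$ for all $g$ in a
countable dense subset of $SO(m+2)$. As $U_g$ is polynomial in $g$, this then holds for all complex $g$.

Set $\Phi(g)=P_0(U_g)$ and $\Psi(g)=P(U_g)$. Every point $z\in Q_{m+1}$ with $z\cdot ge_0=0$ has the form $g(0,z')$, where $z'\in Q_m$ and
$|z'|\le|g||z|$. By (\ref{restr}), at such a point
$$
|\Phi(g)|\le C|\Psi(g)|\,|g|^{L+k}|z|^L|\mathcal JF(z)| .
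$$
Lemma \ref{Lsph} shows that almost surely $\sigma(|\mathcal JF|\le\eps)\|\Phi\|^\kappa\le C\eps^\kappa\|\Psi\|^\kappa$.
Here $\Psi$ is a measurable polynomial of bounded degree with $\E\|\Psi\|^2\le C$, so $\E\|\Psi\|^\kappa\le C$.
Real rotations preserve both the distribution of $F$ and the quantity $\|\Phi\|$. Therefore,
\begin{equation}\label{weighted}
\E\bigl[I_{\{|\mathcal JF(e_0)|\le\eps\}}\|\Phi\|^\kappa\bigr]=\E\bigl[\sigma(|\mathcal JF|\le\eps)\|\Phi\|^\kappa\bigr]\le C\eps^\kappa .
\end{equation}

By (\ref{normeq}), $\|\Phi\|\ge c|\Phi(I)|$. The vector $\Phi(I)$ is independent of $Y_0$, and by (\ref{cw}) we have $|\Phi(I)|\ge c$ with probability at least $3/4$.
In the first case $\mathcal JF(e_0)=u(Y_0)/w$, and (\ref{weighted}) gives the claim.

In the second case, given $Y_0$, the vectors $\nabla^QF_i(e_0)$ are the rows of a matrix with one zero column and $m+1$ independent centered Gaussian columns.
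Each of the latter has covariance $(\langle\nabla f_i(Y_0),\nabla f_j(Y_0)\rangle)_{i,j\le k}$. By the Cauchy--Binet formula
$$
\E\bigl(|JF(e_0)|^2\,\big|\,Y_0\bigr)\le(m+1)^k\Delta_f(Y_0).
$$
Hence, with conditional probability at least $1/2$, we have both $|\Phi(I)|\ge c$ and
$w|\mathcal JF(e_0)|\le C(|f|+\Delta_f^{1/2}+a)(Y_0)$. It remains to apply (\ref{weighted}) with $C\eps$ in place of~$\eps$.
\end{proof}

\section{Nondegeneracy outside small sets of values}\label{s4}

A random section depends on boundedly many variables, so it has few almost critical values.
Theorem \ref{TCWJ} enables us to transfer this property to $f$.
We begin with scalar functions. The proof of the next lemma follows Kurdyka's argument for the \L ojasiewicz inequality \cite{Kur}.

\begin{lemma}\label{Lsard1}
For every polynomial $F\colon Q_m\to\CC$ of degree at most $d$ there is a nonempty set $\Sigma_F\subset\R$ of at most $N$ points such that
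$$
\dist(t,\Sigma_F)\le C\omega_2(F-t,JF)\quad\forall\,t\in\R .
$$
\end{lemma}
\begin{proof}
On the set $T=\mathrm{Re}\,F(Q_m)$ consider the semialgebraic function
$$
\psi(t)=\inf\{|z|^2|JF(z)|\colon\mathrm{Re}\,F(z)=t\}.
$$
Choose a nonempty set $\Sigma_F$ of bounded cardinality such that every component of $\R\setminus\Sigma_F$ that meets $T$ is contained in $T$, and $\psi$ is monotone on it.
For $t\in T\setminus\Sigma_F$ there is an interval $I\subset T$ of length $\dist(t,\Sigma_F)$ on which $\psi\le\psi(t)$.

Given $\eta>0$, choose a semialgebraic curve $z(\tau)$, $\tau\in I$, of bounded complexity, on which $\mathrm{Re}\,F(z(\tau))=\tau$ and $|z|^2|JF(z)|\le\psi(t)+\eta$.
It is injective and has length at most $CR$ in $\{|z|\le R\}$. Summing over dyadic $R$, we get $\int_I|z'||z|^{-2}\,d\tau\le C$.
Since $1\le|JF(z)||z'|$ outside a finite set, the length of $I$ is at most $C(\psi(t)+\eta)$.
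Thus $\dist(\mathrm{Re}\,F(z),\Sigma_F)\le C|z|^2|JF(z)|$ on $Q_m$, and the triangle inequality finishes the proof.
\end{proof}

\begin{theorem}\label{Tnd1}
For every nonconstant $f\in\cP_d(\R)$ and every $p\in[1,\infty)$ there is a nonempty set $\Sigma\subset\R$ of at most $N(d,p)$ points such that
$$
\int\Bigl(\frac{\dist(f,\Sigma)}{|\nabla f|}\Bigr)^p\,d\gamma\le C(d,p).
$$
\end{theorem}
\begin{proof}
Choose $m$ with $\kappa:=m/(d+1)\ge2p+4$ and let $F=f^{[m]}$. Let $w(t)$ be a median of $\omega_2(F-t,JF)$. Set $I_t=[t-Cw(t),t+Cw(t)]$,
where $C$ and $N$ are taken from Lemma \ref{Lsard1}. Each interval $I_t$ meets $\Sigma_F$ on an event of probability at least $1/2$.
Hence no $2N+1$ of these intervals are pairwise disjoint. It follows that some $2N$ points meet all of them.
For finitely many intervals this is seen by successively choosing the smallest right endpoint; the general case follows by the compactness of $[-\infty,\infty]^{2N}$.
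We obtain a nonrandom set $\Sigma$ with $\delta(t):=\dist(t,\Sigma)\le Cw(t)$. By Theorem \ref{TCWJ},
\begin{equation}\label{point}
\gamma\bigl(|f-t|+|\nabla f|\le\eps\delta(t)\bigr)\le C\eps^\kappa,\quad t\notin\Sigma .
\end{equation}

Note that $\delta(f)>0$ almost everywhere by (\ref{cw}). Let $\eps\le1/8$. If $|\nabla f|\le\eps\delta(f)$ and $|t-f|\le\eps\delta(f)$, then
$\delta(f)/2\le\delta(t)\le2\delta(f)$, so $|f-t|+|\nabla f|\le4\eps\delta(t)$. By Fubini's theorem and (\ref{point}),
\begin{align*}
\eps\,\gamma\bigl(|\nabla f|\le\eps\delta(f)\bigr)
&\le\int\gamma\bigl(|f-t|+|\nabla f|\le4\eps\delta(t)\bigr)\,\frac{dt}{\delta(t)}\\
&\le C\eps^{\kappa/2}\sum_{b\in\Sigma}\int\gamma\bigl(|f-t|\le|t-b|/2\bigr)^{1/2}\,\frac{dt}{|t-b|}.
\end{align*}
Set $\tau=|t-b|/\|f-b\|_2$. On the last event $\tau/2\le|f-b|/\|f-b\|_2\le3\tau/2$. By (\ref{cw}) and Chebyshev's inequality its
measure is at most $C\min\{\tau^{1/d},\tau^{-2}\}$. Hence the last integrals are bounded. Thus
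$\gamma(|\nabla f|\le\eps\delta(f))\le C\eps^{p+1}$, which implies the assertion.
\end{proof}

For mappings we use a version of Yomdin's quantitative Sard theorem (see \cite{YC}).

\begin{lemma}\label{Lsardk}
Let $m\ge k$, $\eta\in(0,1]$, and let $F\colon Q_m\to\CC^k$ be a polynomial mapping of degree at most $d$. Then the set
$$
\{t\in\CC^k\colon|t|\le1,\ \omega_{k+1}(F-t,JF)<\eta\}
$$
has volume at most $C\eta$, where $C=C(d,k,m)$.
\end{lemma}
\begin{proof}
Let $\eta_i=2^{-i(k+1)}\eta$. Our set is covered by the $\eta_i$-neighborhoods of the sets
$$
T_i=F\bigl(\{z\in Q_m\colon|z|\le2^{i+1},\ |JF(z)|\le\eta_i\}\bigr),\quad i\ge0.
$$
For every point of $T_i$ choose semialgebraically one such preimage $z$. We obtain a set of bounded complexity and of real dimension at most $2k$,
whose $2k$-dimensional volume is at most $C2^{2ki}$. The real Jacobian of $F$ on it does not exceed $|JF|^2$.
So $T_i$ has volume at most $C2^{2ki}\eta_i^2=C4^{-i}\eta^2$. The $\eta_i$-neighborhood of $\partial T_i$ has volume at most $C\eta_i$ in the unit ball.
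It remains to sum over $i$.
\end{proof}

We call a polynomial $\Pi$ on $\R^k$ \emph{normalized} if $\Pi\ge0$ and $\max_{[-1,1]^k}\Pi=1$.

\begin{theorem}\label{Tndk}
For every $f\in\cP_d(\R^k)$ with $\|f\|_2\le1$ and every $p\in[1,\infty)$ there is a normalized polynomial $\Pi$ of degree at most $N(d,k,p)$ such that
$$
\int_{\{\Pi(f)>0\}}\Pi(f)\,\Delta_f^{-p}\,d\gamma\le C(d,k,p).
$$
\end{theorem}
\begin{proof}
Choose $m$ such that $\kappa:=m/(k(d+1))$ is an even integer greater than $4p+k$. Let $F=f^{[m]}$, $L=k+1$, and $U_t=(F-t,JF)/\eta$.
Let $\tau$ be a standard Gaussian vector in $\CC^k$ independent of $F$. By Lemma \ref{Lsardk}, for a suitable $\eta=\eta(d,k,m)$ we have
$\PP(\omega_L(U_\tau)\ge1)\ge c$. Apply Lemma \ref{Lelim} to $U_\tau$. Almost surely $U_t\in\mathcal R$ for almost all $t$, hence for all $t$.

The mappings $t\mapsto P_0(U_t)$ and $t\mapsto P(U_t)$ are holomorphic polynomials of bounded degree with coefficients in $L^2$.
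The norms of all coefficients are bounded, and some coefficient of the first mapping has norm at least $c$. Set $\pi(t)=\|P_0(U_t)\|_2$ for $t\in\R^k$.
Then $\Pi=\pi^\kappa$ is a nonnegative polynomial with $c\le\max_{[-1,1]^k}\Pi\le C$, and $\|P(U_t)\|_2\le C(1+|t|)^D$.
By (\ref{cw}) and Chebyshev's inequality, $\omega_L(U_t)\ge c\pi(t)(1+|t|)^{-D}$ with probability at least $1/2$. Theorem \ref{TCWJ} now gives
$$
\Pi(t)\,\gamma\bigl(|f-t|\le r,\ \Delta_f\le r^2\bigr)\le Cr^\kappa(1+|t|)^{D\kappa},\quad 0<r\le1.
$$
We multiply by $(1+|t|)^{-M}$, where $M=D\kappa+k+1$, and integrate in $t$. The integral of $\Pi$ over a ball of radius $r$ is at least $cr^k$ times its value at the center. Hence
$$
\int_{\{\Delta_f\le r^2\}}\Pi(f)(1+|f|)^{-M}\,d\gamma\le Cr^{\kappa-k}.
$$
The integral of $\Pi(f)(1+|f|)^M$ is bounded. By the Cauchy--Schwarz inequality, the integral of $\Pi(f)$ over $\{\Delta_f\le r^2\}$ is at most $Cr^{(\kappa-k)/2}$.
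Since $(\kappa-k)/2>2p$, it remains to sum over dyadic $r$ and normalize $\Pi$.
\end{proof}

\section{Dimension-free estimates for densities}\label{s5}

The next lemma is a local form of the usual Malliavin integration by parts.

\begin{lemma}\label{Libp}
Let $f\in\cP_d(\R^k)$, $\|f\|_2\le1$, and let $I$ be an open cube with side $r$. Suppose that
$$
A_j:=\|I_{\{f\in I\}}\Delta_f^{-2j}\|_2<\infty,\quad 0\le j\le s+k+1.
$$
Then $\mu_f$ has a density $\varrho_f$ of class $C^s$ on $I$, and for $|\alpha|\le s$ one has
$$
\sup_I|\partial^\alpha\varrho_f|\le C\sum_{l=0}^k r^{l-k}A_{|\alpha|+l}.
$$
\end{lemma}
\begin{proof}
Write $\Delta=\Delta_f$. Let $(a_{ij})$ be the adjugate of the matrix $(\langle\nabla f_i,\nabla f_j\rangle)$ and let $v_i=\sum_ja_{ij}\nabla f_j$. Then
$\langle\nabla(\varphi\circ f),v_i\rangle=\Delta\,\partial_i\varphi(f)$.
For $\varphi\in C_0^\infty(I)$, a measurable polynomial $R$, and $j\le s+k$, dominated convergence gives
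\begin{align*}
\int\partial_i\varphi(f)R\Delta^{-2j}\,d\gamma
&=-\lim_{\eps\to0+}\int\varphi(f)\,\mathrm{div}_\gamma\bigl(R(\Delta+\eps)^{-2j-1}v_i\bigr)\,d\gamma\\
&=\int\varphi(f)R'\Delta^{-2j-2}\,d\gamma,
\end{align*}
where $R'=(2j+1)R\langle\nabla\Delta,v_i\rangle-\Delta\,\mathrm{div}_\gamma(Rv_i)$.
Starting from $R=1$, we obtain polynomials of bounded degrees and norms. So the generalized derivatives of $\mu_f$ of order $j\le s+k+1$ are measures on $I$ with
variations at most $CA_j$. In particular, $\varrho_f$ has integrable derivatives up to order $s+k$. It remains to use that a function on $I$ with $k$ integrable
derivatives is continuous and satisfies $\sup_I|h|\le C\sum_{|\beta|\le k}r^{|\beta|-k}\|\partial^\beta h\|_{L^1(I)}$.
\end{proof}

\begin{theorem}\label{Tden1}
For every $f\in\cP_d(\R)$ with unit variance and every $s\in\mathbb N$ there is a nonempty set $\Sigma$ of at most $N(d,s)$ points such that
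$\varrho_f\in C^s(\R\setminus\Sigma)$.

Moreover,
$$
|\varrho_f^{(j)}(t)|\le C(d,s)\min\{1,\dist(t,\Sigma)\}^{-4j-4},\quad t\notin\Sigma,\ j\le s.
$$
\end{theorem}
\begin{proof}
We can assume that $f$ has zero mean. Take $\Sigma$ from Theorem \ref{Tnd1} with $p=8(s+2)$. Let $I$ be the interval of length $r=\min\{1,\dist(t,\Sigma)\}$ centered at $t$.
On $\{f\in I\}$ we have $\dist(f,\Sigma)\ge r/2$. Since $\Delta_f=|\nabla f|^2$, this gives $A_l\le Cr^{-4l}$ for $l\le s+2$, and Lemma \ref{Libp} applies.
\end{proof}

\begin{theorem}\label{Tdenk}
For every $f\in\cP_d(\R^k)$ with $\|f\|_2\le1$ and every $s\in\mathbb N$ there is a normalized polynomial $\Pi$ of degree at most $N(d,k,s)$ such that
$\mu_f$ has a density $\varrho_f$ of class $C^s$ on $\{\Pi>0\}$.

Moreover, on this set
$$
|\partial^\alpha\varrho_f(t)|\le C(d,k,s)/\Pi(t),\quad|\alpha|\le s.
$$
\end{theorem}
\begin{proof}
Let $\Pi_0$ be the polynomial of degree at most $N$ given by Theorem \ref{Tndk} with $p=8(s+k+1)$. Let $\Pi_0(t)>0$.
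For a small $c$, the cube $I$ centered at $t$ with side $r=c\Pi_0(t)(1+|t|)^{-N}$ satisfies $r\le1$ and $\inf_I\Pi_0\ge\Pi_0(t)/2$.
All moments of $f$ are bounded. Hence, for $j\le s+k+1$ and every $M$,
$$
A_j\le\gamma(f\in I)^{1/4}\,\|I_{\{f\in I\}}\Delta_f^{-2j}\|_4\le C_M(1+|t|)^{-M}\Pi_0(t)^{-1/4}.
$$
For a sufficiently large $M$, Lemma \ref{Libp} gives the assertion with $\Pi=\Pi_0^{k+1}$.
\end{proof}

\begin{corollary}\label{Cconv}
Let $f_n\in\cP_d(\R^k)$ and let $\mu_{f_n}$ converge weakly to a measure $\mu$. Then for every $s$ there are a subsequence and a normalized polynomial $\Pi$ of degree at most $N(d,k,s)$
with the following properties. The measure $\mu$ has a density $\varrho$ of class $C^s$ on $\{\Pi>0\}$. On every compact subset of $\{\Pi>0\}$ the densities $\varrho_{f_n}$
from the subsequence are eventually of class $C^s$ and converge to $\varrho$ in $C^s$.
\end{corollary}
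\begin{proof}
By tightness and (\ref{cw}) we have $\sup_n\|f_n\|_2<\infty$, so we can assume that $\|f_n\|_2\le1$. Apply Theorem \ref{Tdenk} with $s+1$ in place of $s$ and
select a convergent subsequence $\Pi_n\to\Pi$. The claim follows from the Arzel\`a--Ascoli theorem.
\end{proof}

Let $\|\mu-\nu\|_{\rm K}$ be the supremum of $\int\varphi\,d(\mu-\nu)$ over $1$-Lipschitz functions $\varphi$.

\begin{corollary}\label{Crate}
Let $f,g\in\cP_d(\R)$ have unit variances, let $j\ge0$ be an integer, and let $\eta\in(0,1)$. There is a set $\Sigma$ of at most $N(d,j,\eta)$ points such that for $t\notin\Sigma$
$$
|\varrho_f^{(j)}(t)-\varrho_g^{(j)}(t)|\le C\min\{1,\dist(t,\Sigma)\}^{-C}\,\|\mu_f-\mu_g\|_{\rm K}^{1-\eta},
$$
where $C=C(d,j,\eta)$.
\end{corollary}
\begin{proof}
Take an integer $s\ge(j+3)/\eta$ and let $\Sigma$ be the union of the sets from Theorem \ref{Tden1} for $f$ and $g$. Let $r=\min\{1,\dist(t,\Sigma)\}$.
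Fix $\chi\in C_0^\infty(-1/2,1/2)$ equal to $1$ near zero and set $h=\chi((\cdot-t)/r)(\varrho_f-\varrho_g)$. Then
$$
|\widehat h(\xi)|\le C\min\bigl\{r^{-1}(1+|\xi|)\|\mu_f-\mu_g\|_{\rm K},\ r^{-4s-4}(1+|\xi|)^{-s}\bigr\}.
$$
We take the geometric mean of these bounds with weights $1-\eta$ and $\eta$ and integrate against $|\xi|^j$.
\end{proof}

The following example shows that $N$ must depend on $s$, and that the exceptional set in Corollary \ref{Cconv} is not determined by the limit.

\begin{example}
The polynomial $f=\sum_{i=1}^n2^i(x_i^3-3x_i)$ has $2^n$ nondegenerate critical points with distinct values.
By the stationary phase formula, the Fourier transform of $\mu_f$ localized near any of these values is of exact order $|\xi|^{-n/2}$.
So $\varrho_f$ is not of class $C^s$ near these values if $s>n/2$. Thus $N(3,s)\ge2^{2s-1}$.

Next, for any $b\in\R$ the polynomials $b+(x_1-b)(1-x_2/n)$ converge to $x_1$, but all their densities are unbounded near $b$.
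\end{example}

\section{Infinite differentiability}\label{s6}

Although $N(d,s)$ is unbounded in $s$, for each individual polynomial one exceptional set serves for all $s$.

\begin{theorem}\label{Tinf}
For every $f\in\cP_d(\R^k)$ there is a nonzero polynomial $\Pi$ on $\R^k$ such that $\mu_f$ has an infinitely differentiable density on $\{\Pi\ne0\}$.
In particular, the distribution density of every nonconstant measurable polynomial is infinitely differentiable outside a finite set.
\end{theorem}

The \emph{strength} of a complex form of positive degree is the least $h\ge0$ such that it is a sum of $h$ products of two forms of positive degrees.
A nonzero linear form has infinite strength. We use the following theorem (Schmidt \cite{Sch}; Ananyan and Hochster \cite{AH}):
if the strengths of a sequence of forms of a fixed degree, in any numbers of variables, tend to infinity, then so do the codimensions of the zero sets of their gradients.
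The empty set has infinite codimension. The descent in the next proof is also taken from these papers.

\begin{lemma}\label{Lstr}
Let $F_n\colon Q_n\to\CC^k$ be polynomial mappings of degree at most $d$. There are a number $D$, a subsequence, and hypersurfaces $Z_n\subset\CC^k$ of degree at most $D$
such that the codimension in $Q_n$ of the set $\{F_n=t,\ JF_n=0\}$ tends to infinity along this subsequence, uniformly in $t\notin Z_n$.
\end{lemma}
\begin{proof}
Let $d\ge2$. Write $(F_n(z),z\cdot z)=P_n(g_n(z))$, where $P_n$ is a polynomial mapping and $g_n$ is a tuple of $r$ forms of positive degrees at most $d$,
with $r$ and the degrees independent of $n$. Initially we take the homogeneous components.

Suppose that along a subsequence some nontrivial linear combination of the forms of one degree has strength at most $h$. We replace one of these forms by the at most $2h$ factors
of lower degrees, and pass to a subsequence on which the number of forms and their degrees are fixed. The list of the numbers of forms of degrees $d,d-1,\ldots,1$ decreases
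lexicographically, so the process terminates. At the end, the least strength of such combinations tends to infinity. By homogeneity we can take $\deg P_n\le d$.

For $\lambda\in\CC^r\setminus\{0\}$ the zero set of $\nabla(\lambda\cdot g_n)$ has dimension not greater than that of the zero set of the gradient of the leading form of $\lambda\cdot g_n$,
because the latter set contains the asymptotic cone of the former. So its codimension tends to infinity uniformly in $\lambda$.
The set $B_n\subset\CC^{n+1}$ on which the differential of $g_n$ has rank less than $r$ is the union of these sets over an $r$-dimensional family. Hence
$\mathrm{codim}\,B_n\to\infty$.

Write $P_n=(P_n',q_n)$, where $q_n$ is the last component. If $z\in Q_n\setminus B_n$ and $JF_n(z)=0$, then $g_n(z)$ is a critical point of the restriction of $P_n'$ to the manifold
$\{q_n=1,\ \nabla q_n\ne0\}\subset\CC^r$. The critical values of this restriction form a constructible set whose complexity is bounded in terms of $r,d,k$. By Sard's theorem it has measure zero.
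So it lies in a hypersurface $Z_n$ of degree independent of $n$. For $t\notin Z_n$ the set in question is contained in $B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tinf}]
Let $\CV(F)=F(\{JF=0\})$. For fixed $t\in\CC^k$ the condition $t\in\CV(F)$ is constructible in the coefficients of $F$. By (\ref{cw}), every polynomial in the
coefficients of $f^{[m]}$ vanishes with probability $0$ or $1$. Hence $\PP(t\in\CV(f^{[m]}))$ is $0$ or $1$. For $m\ge k$ let $S_m$ be the set of all $t$ for which it is $1$.

We first show that all sets $S_m$ lie in one hypersurface. Let $t\in S_m$, $n>m$, and $F=f^{[n]}$. By rotation invariance and Fubini's theorem, almost surely $t$ is a critical value of the
restriction of $F$ to $gQ_m$ for almost every $g\in SO(n+1)$. It follows that
\begin{equation}\label{sing}
\mathrm{codim}_{Q_n}\{F=t,\ JF=0\}\le m .
\end{equation}
Indeed, $SO(n+1,\CC)$ acts transitively on $Q_n$. If (\ref{sing}) failed, then by Kleiman's transversality theorem \cite{Kl}, for $g$ in a nonempty Zariski open set, $gQ_m$ would miss
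$\{F=t,\ JF=0\}$ and be transversal to $\{F=t,\ JF\ne0\}$. Then $t$ would be a regular value of the restriction for almost every real $g$.

Let $S$ be a countable dense subset of $\bigcup_mS_m$. For each $n$ fix a realization $F_n$ of $f^{[n]}$ that satisfies (\ref{sing}) for all $m<n$ and $t\in S\cap S_m$.
By Lemma \ref{Lstr}, every finite subset of $S$ lies in a hypersurface of degree at most $D$. Since the polynomials of degree at most $D$ form a finite-dimensional space, some nonzero polynomial $\Pi_0$
vanishes on $S$, hence on all $S_m$. We take $\Pi=|\Pi_0|^2$ on $\R^k$.

Now fix $m\ge k$ and let $F^0,\ldots,F^k$ be independent copies of $f^{[m]}$. Every point of $\{\Pi_0\ne0\}$ belongs to $\CV(F^i)$ with probability zero.
If $A\subset\{\Pi_0\ne0\}$ is a nonempty constructible set, then Fubini's theorem for the Hausdorff measure on $A$ shows that $\dim(A\cap\CV(F^i))<\dim A$ almost surely.
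Applying this $k+1$ times, we see that almost surely $\Pi_0$ vanishes on $\bigcap_i\CV(F^i)$.
By the Nullstellensatz on $\CC^k\times Q_m^{k+1}$, a power of $\Pi_0(t)$ then belongs to the ideal generated by the components of the mappings $(F^i(z_i)-t,JF^i(z_i))$, $i\le k$.

Let $T\subset\R^k\cap\{\Pi\ne0\}$ be compact. By what we have just proved, there is a nonrandom integer $L$ such that, with probability at least $1/2$,
$$
\max_i\min_{|z|\le R}|(F^i(z)-t,JF^i(z))|\ge L^{-1}R^{-L}\quad\forall\,t\in T,\ R\ge1.
$$
Given $\eps\in(0,1)$, take $R=\eps^{-1/(2L)}$. Since $|z|^L\eps\ge\eps^{1/2}$ for $|z|\ge R$, for each $t\in T$ we obtain
$$
\PP\bigl(\omega_L(F^0-t,JF^0,\eps)\ge\eps^{1/2}/L\bigr)\ge1/(2k+2).
$$
Let $\kappa=m/(k(d+1))$. Theorem \ref{TCWJ} with $a=\eps$ gives
$$
\gamma\bigl(|f-t|\le\eps,\ \Delta_f\le\eps^2\bigr)\le C\eps^{\kappa/2},
$$
where $C$ does not depend on $t\in T$ and $\eps$. Covering $T$ by $C\eps^{-k}$ balls, we get $\gamma(f\in T,\ \Delta_f\le\eps^2)\le C\eps^{\kappa/2-k}$.
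As $m$ is arbitrary, all negative powers of $\Delta_f$ are integrable over $\{f\in T\}$. The theorem now follows from Lemma \ref{Libp}, applied to a multiple of $f$.
\end{proof}

\end{document}
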